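\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\sE{{\mathscr{E}}}
\newcommand\sF{{\mathscr{F}}}
\newcommand\sG{{\mathscr{G}}}
\newcommand\tG{{\tilde{\mathscr{G}}}}
\newcommand\sH{{\mathscr{H}}}
\newcommand\sL{{\mathscr{L}}}
\newcommand\sM{{\mathscr{M}}}
\newcommand\sN{{\mathscr{N}}}
\newcommand\sR{{\mathscr{R}}}
\newcommand\sU{{\mathscr{U}}}
\newcommand\sX{{\mathscr{X}}}
\newcommand\sY{{\mathscr{Y}}}
\newcommand\Kf{\mathsf{K}}
\newcommand\Jf{\mathsf{J}}
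\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[{\L}ojasiewicz--Simon inequalities for semi-Fredholm Hessians]{{\L}ojasiewicz--Simon gradient inequalities on Banach spaces: semi-Fredholm Hessians and sharp exponents for weaker norms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a function on a Banach space obeys the {\L}ojasiewicz--Simon gradient and distance inequalities near a critical point whenever its gradient map is analytic and its Hessian operator has finite-dimensional kernel and closed range. Feehan and Maridakis \cite{FM} require the Hessian to be Fredholm with index zero, and the recent generalization due to Dall'Acqua, Rupp, Sch\"atzle, and Schlierf \cite{DRSS} requires its range to have a closed complement. We show that our condition on the Hessian is the weakest one that implies both inequalities and, for gradients measured in the dual space, the weakest one that implies the gradient inequality alone. When the index is zero, we prove that the gradient inequality improves by itself to a scale of weaker norms, including the dual energy norm, and we find the sharp exponents. We also give a counterexample to \cite[Theorem 3]{FM} as stated and prove a corrected version.
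\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}
The gradient inequality of {\L}ojasiewicz \cite{Loj} bounds the gradient of an analytic function on Euclidean space from below by a power, less than one, of the function itself. Simon \cite[Theorem 3]{Simon} extended it, along with the companion distance inequality, to elliptic variational problems. His extension is now a standard way to prove convergence of gradient flows, uniqueness of tangent cones, and discreteness of critical values. Surveys of applications can be found in Huang \cite{Huang} and in Feehan and Maridakis \cite[Section 1]{FM}.

Analyticity does not suffice in infinite dimensions, and abstract versions of the inequality add a hypothesis on the Hessian. Such versions were given by Chill \cite{Chill}, by Huang \cite{Huang}, and, for Hilbert spaces, by Haraux and Jendoubi \cite{HJ}. Feehan and Maridakis \cite[Theorems 1 and 2]{FM} treat Banach spaces with a definite embedding into their duals and Hessians that are Fredholm with index zero. Feehan \cite[Theorem 10]{Feehan_MB} later removed the definite embedding. Dall'Acqua, Rupp, Sch\"atzle, and Schlierf \cite[Theorems 1.1 and 2.1]{DRSS} need only a finite-dimensional kernel and a closed, complemented range. A projection onto the range is what allows one to carry out the Lyapunov--Schmidt reduction with the Implicit Function Theorem.

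In this article we construct a reduction that needs no such projection. The resulting inequalities are stated in Section \ref{subsec:main} and their converse in Section \ref{subsec:converse}. Section \ref{subsec:weak} concerns weaker norms of the gradient, and Section \ref{subsec:elliptic} gives an application to Sobolev and H\"older spaces.

\subsection{{\L}ojasiewicz--Simon inequalities for analytic functions with semi-Fredholm Hessians}
\label{subsec:main}
A bounded operator between Banach spaces is \emph{upper semi-Fredholm} if it has finite-dimensional kernel and closed range. We use the following two relations between a function and a map. The first is taken from \cite{DRSS} and the second from \cite[Definition 2.1.1]{Huang}.

\begin{defn}[Dominating maps and gradient maps]
Let $\sX$ and $\sY$ be Banach spaces, $\sU\subset\sX$ an open subset, $\sE:\sU\to\RR$ a $C^1$ function, and $\sM:\sU\to\sY$ a continuous map. We say that $\sM$ \emph{dominates} $\sE'$ if, for some constant $C$,
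\[
\|\sE'(x)\|_{\sX^*}\le C\|\sM(x)\|_\sY,\quad\forall\,x\in\sU.
\]
If $\sY\subset\sX^*$ is a continuous embedding and $\sE'(x)=\sM(x)$ for all $x\in\sU$, we call $\sM$ the \emph{gradient map} of $\sE$.
\end{defn}

A gradient map dominates $\sE'$. If it is $C^1$, then the \emph{Hessian operator} $A=\sM'(x)$ is \emph{symmetric}, meaning that $\langle v,Av'\rangle=\langle v',Av\rangle$ for all $v,v'\in\sX$. If it is analytic, then so is $\sE$ \cite[Proposition 2.1]{FM}.

\begin{mainthm}[{\L}ojasiewicz--Simon inequalities for semi-Fredholm Hessians]
\label{thm:main}
Let $\sX$ and $\sY$ be Banach spaces and $\sU\subset\sX$ an open subset. Let $\sE:\sU\to\RR$ and $\sM:\sU\to\sY$ be analytic, with $\sM$ dominating $\sE'$. Suppose that $\sM(x_\infty)=0$ and that $\sM'(x_\infty):\sX\to\sY$ is upper semi-Fredholm. Then one can find $Z,\sigma>0$ and $\theta\in[1/2,1)$ and $\gamma\ge1$ such that every $x\in\sU$ with $\|x-x_\infty\|_\sX<\sigma$ obeys
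\begin{align}
\label{eq:grad}
\|\sM(x)\|_\sY&\ge Z|\sE(x)-\sE(x_\infty)|^\theta,\\
\label{eq:dist}
\|\sM(x)\|_\sY&\ge Z\dist_\sX\bigl(x,\sM^{-1}(0)\bigr)^\gamma.
\end{align}
Among the exponents $\theta\in[1/2,1)$ for which \eqref{eq:grad} holds with some $Z$ and $\sigma$, there is a least one, $\theta_*$, and it is rational.
\end{mainthm}

\begin{rmk}[Comparison with previous versions]
Theorem \ref{thm:main} contains \cite[Theorems 1 and 2]{FM}. Its gradient inequality is \cite[Theorem 2.1]{DRSS} without the hypothesis that the range is complemented, and it passes to analytic Banach manifolds by taking a chart. For gradient maps with a Hessian of index zero, the optimal exponent was identified and shown to be rational by Amdeberhan and H\`a \cite{AH}.

Every Banach space that is not isomorphic to a Hilbert space has an uncomplemented closed subspace \cite{LT}, and such subspaces occur as ranges of Hessians even when $\sY=\sX^*$. For instance, take $\sX=\RR^n\oplus c_0\oplus\ell^1$, so that $\sX^*=\RR^n\oplus\ell^1\oplus\ell^\infty$. The symmetric operator $(\xi,a,b)\mapsto(0,b,a)$ has kernel $\RR^n$ and range $\ell^1\oplus c_0$, which is closed but not complemented \cite{Phillips}.

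In practice, the hypothesis on $A=\sM'(x_\infty)$ follows from an \emph{a priori} estimate $\|v\|_\sX\le C(\|Av\|_\sY+\|Tv\|)$ with $T$ compact. No information about the solvability of $Av=y$ is needed.
\end{rmk}

\begin{rmk}[On the proof of Theorem \ref{thm:main}]
The main step is Proposition \ref{prop:reduction}, where we build a finite-dimensional reduction one Taylor coefficient at a time. The ordering of monomials and the weighted norms used there are borrowed from the division theorem of Grauert and Hironaka and from Grauert's construction of versal deformations \cite{Grauert}. For analytic families of \emph{linear} semi-Fredholm operators without complements, see Kaballo \cite{Kaballo}. The passage from the reduction to the inequalities follows Simon \cite{Simon}.
\end{rmk}

\subsection{Necessity of the semi-Fredholm hypothesis}
\label{subsec:converse}
We call a continuous embedding $\sY\subset\sX^*$ \emph{total} if $\sY$ separates the points of $\sX$. The hypotheses of \cite[Theorem 2]{FM} imply this. For a symmetric operator $A\in\sL(\sX,\sY)$, let $\sF(A)$ be the class of functions $\sE$, defined near $x_\infty=0$, that vanish at the origin and have an analytic gradient map $\sM$ into $\sY$ with $\sM(0)=0$ and $\sM'(0)=A$.

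\begin{mainthm}[Hessians that force the {\L}ojasiewicz--Simon inequalities]
\label{thm:converse}
Let $\sY\subset\sX^*$ be a total embedding of Banach spaces and let $A\in\sL(\sX,\sY)$ be symmetric. Consider the following conditions, in which constants and exponents may depend on $\sE$.
\begin{enumerate}
\item[(a)] $A$ is upper semi-Fredholm.
\item[(b)] Every $\sE\in\sF(A)$ obeys \eqref{eq:grad} and \eqref{eq:dist} near the origin.
\item[(c)] Every $\sE\in\sF(A)$ obeys \eqref{eq:grad} near the origin.
\item[(d)] Every polynomial $\sE\in\sF(A)$ of degree at most four vanishes at all of its critical points near the origin.
\end{enumerate}
Then $\mathrm{(a)}\Leftrightarrow\mathrm{(b)}\Rightarrow\mathrm{(c)}\Rightarrow\mathrm{(d)}$, and \textup{(d)} implies that $\dim\Ker A<\infty$. If $\sY=\sX^*$, then all four conditions are equivalent.
\end{mainthm}

\begin{rmk}[Earlier counterexamples and the scope of Theorem \ref{thm:converse}]
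On Hilbert spaces, Haraux and Jendoubi \cite{HJ} showed that a closed range is needed already for quadratic forms, and they gave counterexamples with infinite-dimensional kernel. Rupp \cite[Theorem 6.1]{Rupp} found an analytic function that fails \eqref{eq:grad} on each infinite-dimensional Banach space. Our construction is in the same spirit, but the Hessian is prescribed.

For general $\sY$, condition (c) does not imply (a); see Example \ref{ex:nonclosed}. We do not characterize (c) in that generality.
\end{rmk}

\subsection{{\L}ojasiewicz--Simon gradient inequalities for weaker norms}
\label{subsec:weak}
The space $\sY$ is usually chosen to make $\sM$ analytic, whereas applications to flows call for a weaker norm of the gradient. We say that the gradient inequality \emph{holds for a norm on $\sY$ with exponent $\theta$} if \eqref{eq:grad} is true for some $Z,\sigma>0$ with that norm on the left. The neighborhood is always defined by the norm of $\sX$.

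\begin{mainthm}[Generalized gradient inequality for semi-Fredholm Hessians]
\label{thm:twonorm}
In Theorem \ref{thm:main}, suppose that $\sM$ is a gradient map and write $A=\sM'(x_\infty)$. Let $\|\cdot\|_\sG$ and $\|\cdot\|_\tG$ be continuous norms on $\sX$ and $\sY$, respectively, and let $s\in[1/2,1)$. Assume the following.
\begin{enumerate}
\item[(H1)] The operators $\sM'(x)$ are bounded from $(\sX,\|\cdot\|_\sG)$ to $(\sY,\|\cdot\|_\tG)$ and converge to $A$ in that operator norm as $x\to x_\infty$ in $\sX$.
\item[(H2)] $\Ran A$ is closed in $(\sY,\|\cdot\|_\tG)$, and $\dist_\sG(v,\Ker A)\le C\|Av\|_\tG$ for all $v\in\sX$.
\item[(H3)] $|\langle v,y\rangle|\le C(\|v\|_\sG+\|y\|_\tG)^{1/s}$ whenever $\|v\|_\sX\le1$ and $\|y\|_\sY\le1$.
\end{enumerate}
Then the gradient inequality holds for $\|\cdot\|_\tG$ with exponent $\max\{\theta_*,s\}$.
\end{mainthm}

If the pairing is bounded for the two weaker norms, then (H3) holds with $s=1/2$. Feehan assumes such a bound in his theorem for Morse--Bott functions \cite[Section 1.2]{Feehan_opt}. No condition of this kind appears in \cite[Theorem 3]{FM}, but one is needed.

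\begin{rmk}[A counterexample to the generalized inequality of Feehan and Maridakis]
\label{rmk:counter}
On the circle, let $\sE(u)=\frac12\int(u'^2+u^2)$ and $\sM(u)=u-u''$, and define Sobolev norms by powers of the latter operator. In the notation of \cite[Theorem 3]{FM}, take
\[
\sX=W^{2,2},\qquad\tilde\sX=\sG=L^2,\qquad\tG=\sX^*=W^{-2,2}.
\]
The Hessian is constant and is an isomorphism both from $\sX$ to $\tilde\sX$ and from $\sG$ to $\tG$, so all hypotheses of that theorem hold. However, $u_n(\phi)=\eps(1+n^2)^{-1}\cos n\phi$ satisfies
\[
\|u_n\|_\sX=\eps\sqrt\pi,\qquad
\|\sM(u_n)\|_\tG=\frac{\eps\sqrt\pi}{1+n^2},\qquad
\sE(u_n)=\frac{\pi\eps^2}{2(1+n^2)}.
\]
Thus the gradient inequality for $\|\cdot\|_\tG$ fails for every $\theta<1$. The proof of \cite[Proposition 2.10]{FM} bounds an $\sX$ norm by means of \cite[Lemma 2.9]{FM}, which controls only the $\sG$ norm. The example does not concern \cite[Theorems 1 and 2]{FM}, nor the case emphasized there in which the pairing is the inner product of $\tG$. Remark \ref{rmk:repair} explains how Theorem \ref{thm:twonorm} corrects the statement.
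\end{rmk}

When the index is zero, the symmetry of the Hessian supplies weaker norms without any further estimates for $\sM$. For $y\in\sY$ and $t>0$, put
\[
\Kf(t,y):=\inf_{y_0\in\sY}\bigl(\|y_0\|_\sY+t\|y-y_0\|_{\sX^*}\bigr),
\qquad
\|y\|_{s,q}:=\bigl\|\bigl(2^{-js}\Kf(2^j,y)\bigr)_{j\ge0}\bigr\|_{\ell^q}.
\]
For $s\in(0,1)$ and $q\in[1,\infty]$, this is equivalent to the norm of the real interpolation space $(\sY,\sX^*)_{s,q}$ of Lions and Peetre \cite[Chapter 3]{BL}. It becomes weaker as $s$ or $q$ increases.

\begin{mainthm}[Self-improvement of the gradient inequality and sharp exponents]
\label{thm:auto}
Let $\sY\subset\sX^*$ be a total embedding of Banach spaces, and let $\sE:\sU\to\RR$ have an analytic gradient map $\sM:\sU\to\sY$. Suppose that $\sM(x_\infty)=0$ and that $\sM'(x_\infty)$ is Fredholm with index zero.
\begin{enumerate}
\item\label{it:half} The gradient inequality holds for $\|\cdot\|_{1/2,2}$ with exponent $\theta_*$.
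\item\label{it:s} For each $s\in(1/2,1)$, it holds for $\|\cdot\|_{s,\infty}$ with exponent $\max\{\theta_*,s\}$.
\item\label{it:hilbert} Let $\Lambda:\sX\to\sY$ be a symmetric isomorphism such that $\|v\|_\sH^2:=\langle v,\Lambda v\rangle>0$ for $v\neq0$. Then it holds with exponent $\theta_*$ for the dual energy norm $\|y\|_{\sH^*}:=\|\Lambda^{-1}y\|_\sH$.
\item\label{it:sharp} Suppose that $\sY$ is not closed in $\sX^*$ and that its closed unit ball is weak-star closed in $\sX^*$. Then the exponent in Item \eqref{it:s} is the least possible one in $[1/2,1)$, and the gradient inequality for $\|\cdot\|_{\sX^*}$ fails for every $\theta<1$.
\end{enumerate}
\end{mainthm}

\begin{rmk}[On the hypotheses of Theorem \ref{thm:auto}]
Items \eqref{it:half} and \eqref{it:s} apply whenever \cite[Theorem 2]{FM} does. Item \eqref{it:sharp} asserts sharpness for every function $\sE$, rather than for one example. Its condition on the unit ball holds when $\sY$ is reflexive, by weak compactness, and for H\"older spaces, by the Arzel\`a--Ascoli Theorem. Although the index plays no role in Theorem \ref{thm:main}, it cannot be left unrestricted in Theorem \ref{thm:auto}; see Example \ref{ex:index}.
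\end{rmk}

\subsection{{\L}ojasiewicz--Simon gradient inequalities on Sobolev and H\"older spaces}
\label{subsec:elliptic}
Let $V$ be a Riemannian vector bundle with a compatible connection $\nabla$ over a closed, smooth Riemannian manifold. The function spaces below consist of sections of $V$, and the pairing extends the $L^2$ inner product.

\begin{maincor}[Gradient inequality for the dual energy norm]
\label{cor:elliptic}
Let $k\ge l\ge1$ be integers and let $(\sX,\sY)$ be one of the following pairs:
\begin{enumerate}
\item $(W^{k,p},W^{k-2l,p})$, where $1<p<\infty$ and $W^{k,p}\subset W^{l,2}$;
\item $(C^{k,\alpha},C^{k-2l,\alpha})$, where $k\ge2l$ and $0<\alpha<1$.
\end{enumerate}
Suppose that $\sE$ has an analytic gradient map $\sM:\sX\supset\sU\to\sY$ whose derivative at a critical point $u_\infty$ is Fredholm with index zero. Then, for some $Z>0$ and all $u$ near $u_\infty$ in $\sX$,
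\[
\|\sM(u)\|_{W^{-l,2}}\ge Z|\sE(u)-\sE(u_\infty)|^{\theta_*}.
\]
\end{maincor}

Inequalities for the $W^{-1,2}$ norm are known for particular energies; see R\r{a}de \cite[Proposition 7.2]{Rade} and \cite[Remark 1.3 and Theorem 7]{FM}. Corollary \ref{cor:elliptic} shows that they require no special structure. For example, an inequality on $C^{2,\alpha}$ for the $L^2$ norm, as in \cite{Simon}, follows from hypotheses in H\"older spaces alone.

\subsection{Outline of the article}
In Section \ref{sec:semifredholm} we construct the reduction and prove Theorems \ref{thm:main} and \ref{thm:converse}. In Section \ref{sec:weak} we prove Theorems \ref{thm:twonorm} and \ref{thm:auto} and Corollary \ref{cor:elliptic}, and we give the two examples mentioned above.

\subsection{Notation and conventions}
Banach spaces are real and $\NN=\{0,1,2,\ldots\}$. We write $\langle\cdot,\cdot\rangle$ for the pairing of $\sX$ with $\sX^*$ and $\sL(\sX,\sY)$ for the space of bounded operators. Unlabeled operator norms refer to the norms of $\sX$ and $\sY$. The constant $C$ may change from line to line, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. In all proofs we assume that $x_\infty=0$ and $\sE(0)=0$, and we write $A=\sM'(0)$ and $K=\Ker A$. Numbered references to \cite{FM} are to its arXiv version dated September 16, 2019.

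\section{{\L}ojasiewicz--Simon inequalities for semi-Fredholm Hessians}
\label{sec:semifredholm}
After recalling the required facts about power series and analytic functions of finitely many variables, we construct the reduction in Section \ref{subsec:reduction}. Theorems \ref{thm:main} and \ref{thm:converse} are proved in Sections \ref{subsec:proofmain} and \ref{subsec:proofconverse}.

\subsection{Preliminaries on power series with coefficients in a Banach space}
Let $\sM$ be analytic near the origin of $\sX$, with $\sM(0)=0$. For some $r>0$ and bounded multilinear maps $L_d:\sX^d\to\sY$ with $\sum_d\|L_d\|r^d<\infty$, we have
\[
\sM(x)=Ax+\sN(x),\qquad\sN(x)=\sum_{d\ge2}L_d(x,\ldots,x),\qquad\|x\|_\sX\le r.
\]
Given $n\ge1$, fix positive numbers $\omega_1,\ldots,\omega_n$ that are linearly independent over $\mathbb{Q}$. The \emph{weight} of $\alpha\in\NN^n$, or of the monomial $\xi^\alpha$, is $\omega(\alpha):=\sum_i\omega_i\alpha_i$. Distinct multi-indices have distinct weights, and only finitely many weights lie below any bound. We may therefore list the nonzero multi-indices as $\alpha^1,\alpha^2,\ldots$ in order of strictly increasing weight.

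For a formal power series $u=\sum_\alpha u_\alpha\xi^\alpha$ with coefficients in a Banach space and $\rho>0$, set
\[
\|u\|_\rho:=\sum_\alpha\|u_\alpha\|\rho^{\omega(\alpha)}.
\]
If this is finite, then $u$ converges absolutely for $|\xi_i|\le\rho^{\omega_i}$. If all monomials in $u$ have weight at least $b$, then
\begin{equation}
\label{eq:decay}
\|u\|_\rho\le(\rho/\rho_0)^b\|u\|_{\rho_0},\qquad0<\rho\le\rho_0.
\end{equation}
For an $\sX$-valued series $u$ without constant term, $\sN(u)$ is a well-defined formal series. We have $\|L_d(u_1,\ldots,u_d)\|_\rho\le\|L_d\|\prod_i\|u_i\|_\rho$. Hence, for two such series with $\|u\|_\rho,\|u'\|_\rho\le\delta\le r/2$,
\begin{equation}
\label{eq:lip}
\|\sN(u)-\sN(u')\|_\rho\le\sum_{d\ge2}d\|L_d\|\delta^{d-1}\|u-u'\|_\rho\le C\delta\|u-u'\|_\rho,
\end{equation}
where $C$ is independent of $\rho$ and $\delta$.

We also use Dickson's Lemma: every infinite sequence $\beta^1,\beta^2,\ldots$ in $\NN^n$ has indices $i<j$ with $\beta^j\in\beta^i+\NN^n$. This is the ascending chain condition for monomial ideals.

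\subsection{Finite-dimensional {\L}ojasiewicz inequalities}

\begin{thm}[{\L}ojasiewicz inequalities and monomialization]
\label{thm:finite}
(See {\L}ojasiewicz \cite{Loj} and Bierstone and Milman \cite[Proposition 6.8, Theorem 6.4, Remark 6.5, and Corollary 4.9]{BM}.)
Let $h$ be an analytic function on an open ball $U$ about the origin in $\RR^n$, with $h(0)=0$.
\begin{enumerate}
\item\label{it:fgrad} For some $c>0$ and $\theta\in[1/2,1)$, we have $|h'|\ge c|h|^\theta$ near the origin.
\item\label{it:fdist} For some $c>0$ and $\gamma\ge1$, we have $|h|\ge c\dist(\cdot,h^{-1}(0))^\gamma$ near the origin.
\item\label{it:mono} If $h\not\equiv0$, there is a proper, surjective, analytic map $\pi$ from an analytic manifold to $U$ such that, in suitable coordinates centered at any given point, $h\circ\pi$ is a monomial times a nonvanishing analytic function.
\end{enumerate}
\end{thm}

\subsection{Lyapunov--Schmidt reduction without a complement}
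\label{subsec:reduction}

\begin{prop}[Reduction of an analytic map with upper semi-Fredholm derivative]
\label{prop:reduction}
Let $\sM$ be an analytic map from a neighborhood of the origin in $\sX$ to $\sY$, with $\sM(0)=0$ and $A=\sM'(0)$ upper semi-Fredholm. Let $\sX_0$ be any closed complement of $K=\Ker A$ and let $\kappa:\RR^n\to K$ be a linear isomorphism. Then there are $m\in\NN$ and analytic maps $w$, $f=(f_1,\ldots,f_m)$, and $y_1,\ldots,y_m$, defined near the origin of $\RR^n$ and valued in $\sX_0$, $\RR^m$, and $\sY$, respectively, such that $w(0)=0$ and $f(0)=0$,
\begin{equation}
\label{eq:reduction}
\sM(\kappa\xi+w(\xi))=\sum_{j=1}^mf_j(\xi)y_j(\xi),
\end{equation}
and the vectors $e_j:=y_j(0)$ are linearly independent modulo $\Ran A$.
\end{prop}

\begin{proof}
If $n=0$, take $m=0$. Assume that $n\ge1$.

\smallskip
\emph{Step 1 (Formal solution).} We look for nonzero multi-indices $\beta^j$, vectors $e_j$, and formal series $w$, $g_j$, $z_j$, and we set
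\[
f_j=\xi^{\beta^j}+g_j,\qquad y_j=e_j+z_j.
\]
We require that $w$ and $z_j$ have no constant term and that every monomial in $g_j$ has weight greater than $b_j:=\omega(\beta^j)$. Since $A\kappa=0$, equation \eqref{eq:reduction} becomes
\begin{equation}
\label{eq:formal}
\sN(\kappa\xi+w)-\sum_jg_jz_j=-Aw+\sum_j\bigl(\xi^{\beta^j}e_j+g_je_j+\xi^{\beta^j}z_j\bigr).
\end{equation}
Denote the left-hand side by $c=\sum_\alpha c_\alpha\xi^\alpha$. At stage $\nu=1,2,\ldots$, with $\alpha=\alpha^\nu$, we decide whether $\alpha$ is one of the $\beta^j$, and we choose the coefficients of $\xi^\alpha$ in $w$, $g_j$, and $\xi^{\beta^j}z_j$.

The vector $c_\alpha$ is determined by the earlier stages. Indeed, $\sN$ has no linear term and $\kappa\xi+w$ has no constant term, so only coefficients of $w$ of weight less than $\omega(\alpha)$ contribute. A product $g_{j,\alpha'}z_{j,\alpha''}$ with $\alpha'+\alpha''=\alpha$ contributes only if $\alpha''\ne0$ and $\omega(\alpha')>b_j$. In that case $\beta^j$, $\alpha'$, and $\beta^j+\alpha''$ all have weight less than $\omega(\alpha)$.

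Let $(\beta^1,e_1),\ldots,(\beta^p,e_p)$ be the pairs chosen before stage $\nu$; initially $p=0$. We apply the first of the following rules that is available.
\begin{enumerate}
\item[(i)] If $\alpha\in\beta^j+\NN^n$ for some $j\le p$, take the least such $j$ and put $z_{j,\alpha-\beta^j}:=c_\alpha$.
\item[(ii)] If $c_\alpha\in\Ran A+\operatorname{span}\{e_1,\ldots,e_p\}$, choose $w_\alpha\in\sX_0$ and $g_{j,\alpha}\in\RR$ so that $c_\alpha=-Aw_\alpha+\sum_{j\le p}g_{j,\alpha}e_j$.
\item[(iii)] Otherwise, put $\beta^{p+1}:=\alpha$ and $e_{p+1}:=c_\alpha$.
\end{enumerate}
All other coefficients belonging to this stage are set to zero. Each rule respects our requirements on $w$, $g_j$, and $z_j$, and makes the coefficients of $\xi^\alpha$ on the two sides of \eqref{eq:formal} agree.

Rule (iii) is used only when rule (i) is unavailable. By Dickson's Lemma it is therefore used a finite number of times, say $m$. We obtain a formal solution of \eqref{eq:formal} in which $e_1,\ldots,e_m$ are linearly independent modulo $\Ran A$.

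\smallskip
\emph{Step 2 (A bound for the coefficients).} The operator $(v,a)\mapsto Av+\sum_ja_je_j$ from $\sX_0\times\RR^m$ to $\sY$ is injective. Its range is the sum of a closed subspace and a finite-dimensional one, and so is closed. By the Open Mapping Theorem there is $C_0\ge1$ with
\begin{equation}
\label{eq:below}
\|v\|_\sX+\sum_j|a_j|\le C_0\Bigl\|Av+\sum_ja_je_j\Bigr\|_\sY,\quad\forall\,v\in\sX_0,\ a\in\RR^m.
\end{equation}
Choose $\nu_0\ge1$ so that rule (iii) is not used after stage $\nu_0$. For $\nu\ge\nu_0$, let $w^{(\nu)}$, $g_j^{(\nu)}$, $z_j^{(\nu)}$ be the polynomials formed from the coefficients chosen in the first $\nu$ stages. Let $c^{(\nu)}$ be the left-hand side of \eqref{eq:formal} evaluated at these polynomials, and put
\[
S_\nu:=\sum_{\nu_0<\mu\le\nu}\|c_{\alpha^\mu}\|_\sY\,\rho^{\omega(\alpha^\mu)}.
\]
Rules (i) and (ii), together with \eqref{eq:below}, give
\begin{equation}
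\label{eq:increments}
\|w^{(\nu)}-w^{(\nu_0)}\|_\rho+\sum_j\|g_j^{(\nu)}-g_j^{(\nu_0)}\|_\rho+\sum_j\rho^{b_j}\|z_j^{(\nu)}-z_j^{(\nu_0)}\|_\rho\le C_0S_\nu.
\end{equation}

\smallskip
\emph{Step 3 (Convergence).} Set $D_1:=\omega(\alpha^{\nu_0+1})$ and fix $D$ with $\omega(\alpha^{\nu_0})<D<D_1$. Then $b_j<D$ for all $j$. By \eqref{eq:lip}, the series $c^{(\nu_0)}$ has finite norm for some $\rho_0>0$. By \eqref{eq:decay}, its part of weight at least $D_1$ has norm at most $C_1\rho^{D_1}$ for $\rho\le\rho_0$. According to Step 1, the coefficients of $\xi^{\alpha^\mu}$ in $c$ and $c^{(\nu)}$ agree for $\mu\le\nu+1$. Therefore
\begin{equation}
\label{eq:recursion}
S_{\nu+1}\le C_1\rho^{D_1}+\|c^{(\nu)}-c^{(\nu_0)}\|_\rho.
\end{equation}
We claim that, if $\rho$ is small enough, then $S_\nu\le\rho^D$ for all $\nu\ge\nu_0$. We have $S_{\nu_0}=0$. Suppose that $S_\nu\le\rho^D$, and let $o(1)$ denote quantities that tend to zero with $\rho$, uniformly in $\nu$. Inequality \eqref{eq:increments} and $D>b_j$ yield
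\[
\|\kappa\xi+w^{(\nu)}\|_\rho=o(1),\qquad
\|z_j^{(\nu)}\|_\rho\le\|z_j^{(\nu_0)}\|_\rho+C_0\rho^{D-b_j}=o(1).
\]
Moreover, $\rho^{-b_j}\|g_j^{(\nu_0)}\|_\rho=o(1)$, because $g_j^{(\nu_0)}$ is a fixed polynomial whose monomials have weight greater than $b_j$. From \eqref{eq:lip} and \eqref{eq:increments} we now obtain
\[
\|\sN(\kappa\xi+w^{(\nu)})-\sN(\kappa\xi+w^{(\nu_0)})\|_\rho\le o(1)S_\nu
\]
and
\begin{multline*}
\|g_j^{(\nu)}z_j^{(\nu)}-g_j^{(\nu_0)}z_j^{(\nu_0)}\|_\rho\\
\le\|g_j^{(\nu)}-g_j^{(\nu_0)}\|_\rho\|z_j^{(\nu)}\|_\rho+\|g_j^{(\nu_0)}\|_\rho\|z_j^{(\nu)}-z_j^{(\nu_0)}\|_\rho\le o(1)S_\nu.
\end{multline*}
Thus \eqref{eq:recursion} gives $S_{\nu+1}\le(C_1\rho^{D_1-D}+o(1))\rho^D$. This is at most $\rho^D$ once $\rho$ is below a threshold independent of $\nu$, which proves the claim.

Fix such a $\rho$ and let $\nu\to\infty$ in \eqref{eq:increments}. The series $w$, $g_j$, and $z_j$ have finite norm, and we may assume that $\|\kappa\xi+w\|_\rho\le r/2$. All series in \eqref{eq:formal} then converge absolutely near the origin, so \eqref{eq:reduction} holds as an identity of analytic maps.
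\end{proof}

\subsection{{\L}ojasiewicz--Simon gradient and distance inequalities}
\label{subsec:proofmain}
In the setting of Proposition \ref{prop:reduction}, put $\varphi(\xi):=\kappa\xi+w(\xi)$. Every $x$ near the origin can be written uniquely as
\[
x=\varphi(\xi)+v,\qquad\xi\in\RR^n,\ v\in\sX_0,
\]
and $(\xi,v)\to0$ as $x\to0$. By \eqref{eq:reduction},
\begin{equation}
\label{eq:normal}
\begin{aligned}
\sM(x)&=Av+\sum_jf_j(\xi)e_j+\sR(x),\\
\sR(x)&:=\int_0^1\bigl(\sM'(\varphi(\xi)+\tau v)-A\bigr)v\,d\tau+\sum_jf_j(\xi)\bigl(y_j(\xi)-e_j\bigr).
\end{aligned}
\end{equation}
As $x\to0$, we have $\|\sR(x)\|_\sY\le o(1)(\|v\|_\sX+|f(\xi)|)$. Hence \eqref{eq:below} gives, for all small $\xi$ and $v$,
\begin{equation}
\label{eq:equiv}
\|\sM(\varphi(\xi)+v)\|_\sY\asymp\|v\|_\sX+|f(\xi)|.
\end{equation}
In particular, $\sM^{-1}(0)$ is locally the image under $\varphi$ of the finite-dimensional analytic set $f^{-1}(0)$.

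\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\Gamma:=\sE\circ\varphi$ is analytic. Because $\sM$ dominates $\sE'$, the equivalence \eqref{eq:equiv} gives $|\Gamma'(\xi)|\le C|f(\xi)|$ and
\[
|\sE(x)-\Gamma(\xi)|\le C\|v\|_\sX\int_0^1\|\sM(\varphi(\xi)+\tau v)\|_\sY\,d\tau\le C\|\sM(x)\|_\sY^2.
\]
It follows that \eqref{eq:grad} holds near the origin with a given $\theta\in[1/2,1)$ if and only if
\begin{equation}
\label{eq:reduced}
|\Gamma(\xi)|^\theta\le C|f(\xi)|\quad\text{for all small }\xi.
\end{equation}
Indeed, \eqref{eq:reduced} is the case $v=0$ of \eqref{eq:grad}. Conversely, \eqref{eq:reduced} and \eqref{eq:equiv} imply $|\sE(x)|\le C\|\sM(x)\|_\sY^{1/\theta}+C\|\sM(x)\|_\sY^2$, and $1/\theta\le2$. Theorem \ref{thm:finite} \eqref{it:fgrad}, applied to $\Gamma$, shows that \eqref{eq:reduced} holds for some $\theta\in[1/2,1)$. This proves \eqref{eq:grad}.

The map $\varphi$ is locally Lipschitz and sends zeros of $f$ to zeros of $\sM$. Applying Theorem \ref{thm:finite} \eqref{it:fdist} to $|f|^2$ and using \eqref{eq:equiv}, we find $\gamma\ge1$ such that, for small $x$,
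\[
\dist_\sX(x,\sM^{-1}(0))\le\|v\|_\sX+C\dist(\xi,f^{-1}(0))\le C\|\sM(x)\|_\sY^{1/\gamma}.
\]
This is \eqref{eq:dist}.

The last assertion follows from \eqref{eq:reduced} by a standard argument. If $\Gamma\equiv0$, then $\theta_*=1/2$. Otherwise $f\not\equiv0$, and we apply Theorem \ref{thm:finite} \eqref{it:mono} to $\Gamma|f|^2$. By unique factorization, each point of $\pi^{-1}(0)$ is the center of a chart with coordinates $\zeta_i\in(-1,1)$ on which $|\Gamma\circ\pi|\asymp|\zeta^a|$ and $|f\circ\pi|^2\asymp|\zeta^b|$, for multi-indices $a$ and $b$. The pullback of \eqref{eq:reduced} holds near the center exactly when $b_i\le2\theta a_i$ for all $i$, and then it holds on the whole chart. Since $\pi$ is proper, finitely many such charts cover the preimage of a neighborhood of the origin. Since $\pi$ is surjective, \eqref{eq:reduced} is equivalent to finitely many inequalities $b_i\le2\theta a_i$ with integer coefficients. Their solutions in $[1/2,1)$ have a least element, which is rational.
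\end{proof}

\subsection{Polynomials with a prescribed Hessian and accumulating critical values}
\label{subsec:proofconverse}

\begin{lem}[Construction of a counterexample]
\label{lem:quartic}
Let $\sY\subset\sX^*$ be total and let $A\in\sL(\sX,\sY)$ be symmetric. Suppose either that $\dim\Ker A=\infty$, or that $\sY=\sX^*$ and $A$ is not upper semi-Fredholm. Then some polynomial $\sE\in\sF(A)$ of degree at most four has critical points $p_i\to0$ with $\sE(p_i)\ne0$.
\end{lem}

\begin{proof}
We first choose unit vectors $x_i\in\sX$ and functionals $\lambda_i\in\sY$, for $i\ge1$, such that
\begin{gather}
\label{eq:biorth}
\langle x_i,\lambda_j\rangle=\delta_{ij},\qquad\langle x_i,Ax_j\rangle=0\quad(i\ne j),\\
\label{eq:small}
\|Ax_i\|_\sY\le\eps_i:=4^{-i}(1+\|\lambda_i\|_\sY)^{-4}.
\end{gather}
Suppose that this has been done for indices $j<i$. Let $Px:=\sum_{j<i}\langle x,\lambda_j\rangle x_j$, and let $\sX_i$ be the common kernel of the functionals $\lambda_j$ and $Ax_j$ with $j<i$. It is a closed subspace of finite codimension. Given a unit vector $x_i\in\sX_i$ and $\eta\in\sY$ with $\langle x_i,\eta\rangle=1$, set
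\[
\lambda_i:=\eta\circ(1-P)=\eta-\sum_{j<i}\langle x_j,\eta\rangle\lambda_j\in\sY.
\]
Then \eqref{eq:biorth} holds up to index $i$, by the symmetry of $A$. If $\dim\Ker A=\infty$, take $x_i\in\sX_i\cap\Ker A$ and use totality to find $\eta$. In the other case, $A$ is not bounded below on $\sX_i$, as it would otherwise be upper semi-Fredholm. We then take $x_i$ with $\|Ax_i\|_\sY\le4^{-i}(1+\|1-P\|)^{-4}$, and $\eta\in\sX^*$ of norm one. In both cases \eqref{eq:small} holds.

Put $t_i:=2^{-i}$, $q_i:=\langle x_i,Ax_i\rangle$, and $\mu_i:=Ax_i-q_i\lambda_i$. Then $\langle x_j,\mu_i\rangle=0$ for all $i$ and $j$, while $|q_i|\le C\eps_i$ and $\|\mu_i\|_\sY\le C\eps_i(1+\|\lambda_i\|_\sY)$. For numbers $r_i\in\{0,\eps_i\}$, define
\begin{multline*}
\sE(x):=\frac12\langle x,Ax\rangle\\
+\sum_{i\ge1}\Bigl(-\frac1{t_i}\langle x,\lambda_i\rangle^2\langle x,\mu_i\rangle-\frac{q_i+4r_it_i^2}{3t_i}\langle x,\lambda_i\rangle^3+r_i\langle x,\lambda_i\rangle^4\Bigr).
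\end{multline*}
In each of the three terms with index $i$, the absolute value of the coefficient times the product of the $\sY$ norms of the linear factors is at most $C2^{-i}$. Hence $\sE$ is a continuous polynomial whose gradient $\sM$ is a continuous $\sY$-valued polynomial, and $\sE\in\sF(A)$.

At $p_i:=t_ix_i$, the terms with index $j\ne i$ vanish together with their first derivatives. Therefore
\[
\sM(p_i)=t_iAx_i-t_i\mu_i-(q_i+4r_it_i^2)t_i\lambda_i+4r_it_i^3\lambda_i=0
\]
and $\sE(p_i)=q_it_i^2/6-r_it_i^4/3$. For each $i$, at least one of the two choices of $r_i$ makes $\sE(p_i)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{thm:main} gives $\mathrm{(a)}\Rightarrow\mathrm{(b)}$, and $\mathrm{(b)}\Rightarrow\mathrm{(c)}\Rightarrow\mathrm{(d)}$ is immediate. By Lemma \ref{lem:quartic}, condition (d) implies that $\dim K<\infty$, and it implies (a) when $\sY=\sX^*$. Finally, assume (b). Then $K$ is finite-dimensional and has a closed complement $\sX_0$. Applying \eqref{eq:dist} to $\frac12\langle x,Ax\rangle$ on a small sphere in $\sX_0$ shows that $A$ is bounded below on $\sX_0$. Thus $\Ran A$ is closed, and (a) holds.
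\end{proof}

\section{{\L}ojasiewicz--Simon gradient inequalities for weaker norms}
\label{sec:weak}
We first prove Theorem \ref{thm:twonorm}. We then use symmetry to verify its hypotheses for the norms in Theorem \ref{thm:auto}, and finally we show that the resulting exponents are sharp.

\subsection{Generalized {\L}ojasiewicz--Simon gradient inequality}

\begin{proof}[Proof of Theorem \ref{thm:twonorm}]
By the Hahn--Banach Theorem, there is a projection $P:\sX\to K$ that is continuous for $\|\cdot\|_\sG$, and hence for $\|\cdot\|_\sX$. Apply Proposition \ref{prop:reduction} with $\sX_0=\Ker P$. For $v\in\sX_0$ and $k\in K$ we have $v=(1-P)(v-k)$, so (H2) gives $\|v\|_\sG\le C\|Av\|_\tG$. By (H2) again, $a\mapsto\dist_\tG(\sum_ja_je_j,\Ran A)$ is a norm on $\RR^m$. This bounds $|a|$, and then $\|Av\|_\tG$, by $C\|Av+\sum_ja_je_j\|_\tG$. Together with (H1), we obtain
\[
\Bigl\|Av+\sum_ja_je_j\Bigr\|_\tG\asymp\|v\|_\sG+|a|,\quad\forall\,v\in\sX_0,\ a\in\RR^m.
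\]
By (H1), the remainder in \eqref{eq:normal} obeys $\|\sR(x)\|_\tG\le o(1)(\|v\|_\sG+|f(\xi)|)$ as $x\to0$ in $\sX$. Consequently,
\[
\|\sM(\varphi(\xi)+v)\|_\tG\asymp\|v\|_\sG+|f(\xi)|
\]
whenever $|\xi|$ and $\|v\|_\sX$ are small. We use this for both $v$ and $\tau v$ and apply (H3) to get
\[
|\sE(x)-\Gamma(\xi)|\le\int_0^1|\langle v,\sM(\varphi(\xi)+\tau v)\rangle|\,d\tau\le C\|\sM(x)\|_\tG^{1/s}.
\]
The proof of Theorem \ref{thm:main} applies to any choice of $\sX_0$, so \eqref{eq:reduced} holds with $\theta=\theta_*$. Hence $|\Gamma(\xi)|\le C\|\sM(x)\|_\tG^{1/\theta_*}$. Adding the last two inequalities completes the proof.
\end{proof}

\subsection{Symmetric Fredholm operators with index zero}
In this subsection and the next two, we assume the hypotheses of Theorem \ref{thm:auto}. We abbreviate $\|\cdot\|_*=\|\cdot\|_{\sX^*}$ and rescale the norm of $\sY$ so that $\|y\|_*\le\|y\|_\sY$.

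Let $k_1,\ldots,k_n$ be a basis of $K$. By totality, there are $\eta_j\in\sY$ with $\langle k_i,\eta_j\rangle=\delta_{ij}$. Symmetry shows that $\Ran A$ annihilates $K$. Both $\Ran A$ and the annihilator of $K$ in $\sY$ have codimension $n$, so
\begin{equation}
\label{eq:range}
\Ran A=\{y\in\sY:\langle k,y\rangle=0\text{ for all }k\in K\}.
\end{equation}
The operator
\[
A_0v:=Av+\sum_j\langle v,\eta_j\rangle\eta_j
\]
is symmetric and Fredholm with index zero. If $A_0v=0$, then pairing with $k_j$ gives $\langle v,\eta_j\rangle=0$ for all $j$, so $v\in K$ and then $v=0$. Thus $A_0:\sX\to\sY$ is an isomorphism. It agrees with $A$ on $\bigcap_j\Ker\eta_j$, which is a complement of $K$.

The bilinear form $Q(y,y'):=\langle A_0^{-1}y,y'\rangle$ on $\sY$ is symmetric, and therefore
\begin{equation}
\label{eq:Q}
|Q(y,y')|\le C\min\{\|y\|_\sY\|y'\|_*,\ \|y\|_*\|y'\|_\sY\}.
\end{equation}
If $B\in\sL(\sX,\sY)$ is symmetric, then $\langle v',Bv\rangle=Q(A_0v,Bv')$. Taking the supremum over unit vectors $v'$ gives the key estimate
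\begin{equation}
\label{eq:dualbound}
\|Bv\|_*\le C\|B\|\,\|A_0v\|_*,\quad\forall\,v\in\sX.
\end{equation}

\begin{lem}[A criterion for (H1) and (H2)]
\label{lem:criterion}
Let $\|\cdot\|_\tG$ be a continuous norm on $\sY$ with $\|y\|_*\le C\|y\|_\tG$. Suppose that
\begin{equation}
\label{eq:criterion}
\|Bv\|_\tG\le C\|B\|\,\|A_0v\|_\tG
\end{equation}
for all $v\in\sX$ and all symmetric $B\in\sL(\sX,\sY)$. Then \textup{(H1)} and \textup{(H2)} hold with $\|v\|_\sG:=\|A_0v\|_\tG$.
\end{lem}

\begin{proof}
For (H1), take $B=A$ and $B=\sM'(x)-A$. The range of $A$ is closed for $\|\cdot\|_\tG$ by \eqref{eq:range}. Given $v\in\sX$, put $k=\sum_j\langle v,\eta_j\rangle k_j$. Then $A_0(v-k)=Av$, so $\|v-k\|_\sG=\|Av\|_\tG$.
\end{proof}

\begin{rmk}[Correction of the generalized inequality of Feehan and Maridakis]
\label{rmk:repair}
The conclusion of \cite[Theorem 3]{FM} holds if one adds the hypotheses that $\sM$ is analytic, that $\sY=\tilde\sX$ is dense in $\tG$, and that $|\langle v,y\rangle|\le C\|v\|_\sG\|y\|_\tG$. Indeed, (H1) is assumed there, and (H3) holds with $s=1/2$. By density, the cokernel of the extension $\sM_1(x_\infty):\sG\to\tG$ has dimension at most $\dim K$. Since its index is zero, its kernel equals $K$. This and \eqref{eq:range} give (H2), so Theorem \ref{thm:twonorm} applies.
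\end{rmk}

\subsection{Interpolation norms and the dual energy norm}
Put $\Jf(t,y):=\max\{\|y\|_\sY,t\|y\|_*\}$. Each $\Kf(t,\cdot)$ is a norm on $\sY$, and the definitions give
\begin{equation}
\label{eq:KJ}
\begin{gathered}
\Kf(1,y)=\|y\|_*,\qquad\Kf(t,y)\le\max\{1,t/t'\}\Kf(t',y),\\
\Kf(t,y)\le\min\{\|y\|_\sY,t\|y\|_*\}\le\min\{1,t/t'\}\Jf(t',y).
\end{gathered}
\end{equation}
The next lemma is a form of the fundamental lemma and the duality estimate of real interpolation \cite[Sections 3.3 and 3.7]{BL}.

\begin{lem}[Dyadic decomposition]
\label{lem:dyadic}
Every $y\in\sY$ is the sum in $\sX^*$ of a series $\sum_{j\ge0}u_j$ with $u_j\in\sY$ and $\Jf(2^j,u_j)\le6\Kf(2^j,y)$. Moreover,
\begin{equation}
\label{eq:bilinear}
|Q(y,y')|\le C\sum_{j\ge0}2^{-j}\Kf(2^j,y)\Kf(2^j,y'),\quad\forall\,y,y'\in\sY.
\end{equation}
\end{lem}

\begin{proof}
Choose $y_j\in\sY$ with $\|y_j\|_\sY+2^j\|y-y_j\|_*\le2\Kf(2^j,y)$, taking $y_0=0$. Then $\|y-y_j\|_*\le2^{1-j}\|y\|_\sY\to0$. Since $\Kf(2^{j+1},y)\le2\Kf(2^j,y)$, the differences $u_j:=y_{j+1}-y_j$ obey the stated bound. Splitting $y'$ as in the definition of $\Kf$ and using \eqref{eq:Q}, we find $|Q(u,y')|\le Ct^{-1}\Jf(t,u)\Kf(t,y')$ for all $u\in\sY$. As $Q(\cdot,y')$ is continuous for $\|\cdot\|_*$, we may sum this estimate over $u=u_j$ and $t=2^j$.
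\end{proof}

We also need the following result of Krein \cite{Krein} and Lax \cite{Lax}, whose short proof we recall.

\begin{lem}[Operators on a space with two norms]
\label{lem:lax}
Let $(\cdot,\cdot)_\sH$ be a continuous inner product on any Banach space $\sX$. If $S,T\in\sL(\sX,\sX)$ obey $(Sx,x')_\sH=(x,Tx')_\sH$ for all $x,x'$, then $\|Sx\|_\sH^2\le\|S\|\|T\|\|x\|_\sH^2$.
\end{lem}

\begin{proof}
The operator $P=TS$ is symmetric for the inner product. If $\|x\|_\sH=1$, then $\|Px\|_\sH^2\le\|P^2x\|_\sH$. By iteration,
\[
\|Px\|_\sH^{2^i}\le\|P^{2^i}x\|_\sH\le C\|P\|^{2^i}\|x\|_\sX.
\]
Taking roots and letting $i\to\infty$ gives $\|Sx\|_\sH^2\le\|Px\|_\sH\le\|P\|$.
\end{proof}

\begin{proof}[Proof of Items \eqref{it:half}, \eqref{it:s}, and \eqref{it:hilbert} of Theorem \ref{thm:auto}]
We have $\|y\|_*\le\|y\|_{s,q}\le C\|y\|_\sY$. If $B$ is symmetric, then $BA_0^{-1}$ has norm at most $C\|B\|$ for $\|\cdot\|_\sY$ and, by \eqref{eq:dualbound}, for $\|\cdot\|_*$. Hence $\Kf(t,Bv)\le C\|B\|\Kf(t,A_0v)$ for all $t$, and Lemma \ref{lem:criterion} applies to each norm $\|\cdot\|_{s,q}$.

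To check (H3), write $\langle v,y\rangle=Q(y',y)$ with $y'=A_0v$. By \eqref{eq:bilinear} and the Cauchy--Schwarz inequality, $|Q(y',y)|\le C\|y'\|_{1/2,2}\|y\|_{1/2,2}$. This gives (H3) with $s=1/2$, and Theorem \ref{thm:twonorm} yields Item \eqref{it:half}.

Now let $s\in(1/2,1)$, $\|v\|_\sX\le1$, and $\|y\|_\sY\le1$, and put $a=\|y'\|_{s,\infty}+\|y\|_{s,\infty}$. Then \eqref{eq:bilinear} gives
\[
|Q(y',y)|\le C\sum_{j\in\ZZ}2^{-j}\min\{1,2^{js}a\}^2\le Ca^{1/s},
\]
as one sees by splitting the sum where $2^{js}a=1$ and using $2s>1$. This is (H3), and Item \eqref{it:s} follows.

For Item \eqref{it:hilbert}, let $(x,x')_\sH:=\langle x,\Lambda x'\rangle$. Then $|\langle v,y\rangle|\le\|v\|_\sH\|y\|_{\sH^*}$, so that $C^{-1}\|y\|_*\le\|y\|_{\sH^*}\le C\|y\|_\sY$. For symmetric $B$, the operators $S=\Lambda^{-1}BA_0^{-1}\Lambda$ and $T=A_0^{-1}B$ satisfy
\[
(Sx,x')_\sH=\langle x',BA_0^{-1}\Lambda x\rangle=Q(\Lambda x,Bx')=\langle Tx',\Lambda x\rangle=(x,Tx')_\sH.
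\]
Lemma \ref{lem:lax} with $x=\Lambda^{-1}A_0v$ gives \eqref{eq:criterion} for $\|\cdot\|_{\sH^*}$. Taking $B=\Lambda$ there shows that $\|v\|_\sH\le C\|A_0v\|_{\sH^*}$, so (H3) holds with $s=1/2$. Lemma \ref{lem:criterion} and Theorem \ref{thm:twonorm} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
By the $L^p$ and Schauder theories for elliptic operators, $\Lambda=(1+\nabla^*\nabla)^l$ is an isomorphism from $\sX$ to $\sY$ and from $W^{l,2}$ to $W^{-l,2}$. Since $\sX$ is dense in $W^{l,2}$, we have continuous embeddings $\sY\subset W^{-l,2}\subset\sX^*$. The operator $\Lambda$ is symmetric and $\langle u,\Lambda u\rangle\asymp\|u\|_{W^{l,2}}^2$. Thus $\sY\subset\sX^*$ is total and $\|y\|_{\sH^*}\asymp\|y\|_{W^{-l,2}}$. Now apply Theorem \ref{thm:auto} \eqref{it:hilbert}.
\end{proof}

\subsection{Sharpness of the exponents}
We construct substitutes for the oscillating functions in Remark \ref{rmk:counter}. The first step below is a known type of argument in interpolation theory; compare Janson, Nilsson, and Peetre \cite{JNP}.

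\begin{lem}[Test vectors]
\label{lem:test}
Under the hypotheses of Theorem \ref{thm:auto} \eqref{it:sharp}, there are $t_i\to\infty$ and $x_i\in\sX$ such that
\[
\|x_i\|_\sX\le C,\qquad\|A_0x_i\|_*\le C/t_i,\qquad|\langle x_i,Ax_i\rangle|\ge1/t_i.
\]
\end{lem}

\begin{proof}
\emph{Step 1.} By dominated convergence, we may fix $\delta>0$ with
\[
6\sum_{h\in\ZZ}\min\{2^{-|h|/2},\delta2^{|h|/2}\}\le\frac12.
\]
We claim that for arbitrarily large $t$ there is $u\in\sY$ with $\Kf(t,u)>\delta\Jf(t,u)$. If not, there is $j_0$ such that $\Kf(2^j,\cdot)\le\delta\Jf(2^j,\cdot)$ for all $j\ge j_0$. Decompose any $y\in\sY$ as in Lemma \ref{lem:dyadic}. For $i\ge0$ and $j\ge j_0$, the inequalities \eqref{eq:KJ} give
\[
2^{-i/2}\Kf(2^i,u_j)\le6\min\{2^{-|i-j|/2},\delta2^{|i-j|/2}\}\|y\|_{1/2,\infty}.
\]
For $j<j_0$, the left-hand side is at most $\|u_j\|_\sY\le6\cdot2^j\|y\|_*$. Summing over $j$ and taking the supremum over $i$ yields $\|y\|_{1/2,\infty}\le\frac12\|y\|_{1/2,\infty}+C\|y\|_*$. Hence $\Kf(2^i,y)\le C2^{i/2}\|y\|_*$ for all $i\ge0$.

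Taking one large value of $i$, we can write every $y\in\sY$ as $y'+y''$ with $\|y'\|_\sY\le C\|y\|_*$ and $\|y''\|_*\le\frac12\|y\|_*$. Repeating this with $y''$ and using the completeness of $\sY$, we obtain $\|y\|_\sY\le2C\|y\|_*$. Then $\sY$ is closed in $\sX^*$, contrary to hypothesis. This proves the claim.

\smallskip
\emph{Step 2.} Take $t$ and $u$ as in the claim, scaled so that $\Kf(t,u)=3$ and hence $\Jf(t,u)\le3/\delta$. Let $\mathbb{B}_\sY$ and $\mathbb{B}_{\sX^*}$ denote the closed unit balls. The set $\mathbb{B}_\sY+t^{-1}\mathbb{B}_{\sX^*}$ is convex, balanced, and weak-star compact, and it does not contain $u$. By the Hahn--Banach Theorem, there is $v\in\sX$ with $\langle v,u\rangle>1$ and $|\langle v,\cdot\rangle|\le1$ on that set. It follows that
\[
\|v\|_\sX\le t,\qquad\|A_0v\|_*=\sup_{\|v'\|_\sX\le1}\langle v,A_0v'\rangle\le\|A_0\|.
\]
Thus $u':=A_0v/t$ obeys $\Jf(t,u')\le\|A_0\|$ and $Q(u',u)>1/t$. By polarization, one of the vectors $y=u\pm u'$ has $|Q(y,y)|>2/t$. Then $x:=A_0^{-1}y$ satisfies
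\[
\|x\|_\sX\le C,\qquad\|A_0x\|_*\le C/t,\qquad|\langle x,A_0x\rangle|>2/t,
\]
with $C$ independent of $t$. Finally, \eqref{eq:Q} gives $\langle x,(A_0-A)x\rangle=\sum_jQ(y,\eta_j)^2\le C/t^2$. Hence $|\langle x,Ax\rangle|\ge1/t$ when $t$ is large.
\end{proof}

\begin{proof}[Proof of Item \eqref{it:sharp} of Theorem \ref{thm:auto}]
Let $x_i$ and $t_i$ be given by Lemma \ref{lem:test}. For small $\eps>0$, Taylor's formula with integral remainder gives
\[
\sE(\eps x_i)=\frac{\eps^2}2\langle x_i,(A+B_i)x_i\rangle,\qquad\sM(\eps x_i)=\eps(A+B_i')x_i,
\]
where $B_i$ and $B_i'$ are averages of $\sM'(\tau\eps x_i)-A$ over $\tau\in[0,1]$. These operators are symmetric and have norm at most $C\eps$. By \eqref{eq:dualbound}, we have $|\langle x_i,B_ix_i\rangle|\le C\eps/t_i$. For each sufficiently small $\eps$ and all $i$, we therefore obtain, using \eqref{eq:dualbound} again,
\[
|\sE(\eps x_i)|\ge\frac{\eps^2}{4t_i},\qquad\|\sM(\eps x_i)\|_*\le\frac C{t_i},\qquad\|\sM(\eps x_i)\|_\sY\le C.
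\]
By \eqref{eq:KJ}, $\|y\|_{s,\infty}\le\|y\|_\sY^{1-s}\|y\|_*^s$, and so $\|\sM(\eps x_i)\|_{s,\infty}\le Ct_i^{-s}$.

Given $\sigma>0$, fix $\eps$ so that $\|\eps x_i\|_\sX<\sigma$ for all $i$, and let $i\to\infty$. A gradient inequality with exponent $\theta$ forces $\theta\ge s$ for the norm $\|\cdot\|_{s,\infty}$, and $\theta\ge1$ for the norm $\|\cdot\|_*$. In the first case it also implies \eqref{eq:grad}, so $\theta\ge\theta_*$.
\end{proof}

\subsection{Two examples on a weighted sequence space}
Let $\sX=\sY$ be the space of real sequences $(x_j)_{j\ge1}$ with $\|x\|_\sX^2:=\sum_j4^jx_j^2<\infty$, embedded in $\sX^*$ by the inner product of $\ell^2$. This embedding is total. The right and left shifts, $R$ and $L$, are adjoint in $\ell^2$ and obey $\|Rx\|_\sX=2\|x\|_\sX$ and $\|Lx\|_\sX\le\frac12\|x\|_\sX$.

\begin{exmp}[A Hessian with nonclosed range that forces the gradient inequality]
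\label{ex:nonclosed}
Let $A=\frac52-R-L$. Then $\langle x,Ax\rangle\ge\frac12\|x\|_{\ell^2}^2$, so $A$ is injective. The vector $x=(2^{-1},\ldots,2^{-N},0,\ldots)$ has $\|x\|_\sX=\sqrt N$. The entries of $Ax$ vanish except at $j=1,N,N+1$, where they are $O(2^{-j})$, so $\|Ax\|_\sY\le C$. Hence $\Ran A$ is not closed.

Now let $\sE\in\sF(A)$. We have $\sM(x)=(A+B)x$, where $B=\int_0^1(\sM'(\tau x)-A)\,d\tau$ is symmetric and $\|B\|\le1/4$ for small $x$. Lemma \ref{lem:lax} gives $\|Bx\|_{\ell^2}\le\frac14\|x\|_{\ell^2}$, so $\|\sM(x)\|_{\ell^2}\asymp\|x\|_{\ell^2}$ near the origin. Therefore
\[
|\sE(x)|\le\int_0^1|\langle x,\sM(\tau x)\rangle|\,d\tau\le C\|x\|_{\ell^2}^2\le C\|\sM(x)\|_\sY^2.
\]
Thus condition (c) of Theorem \ref{thm:converse} holds while condition (a) fails.
\end{exmp}

\begin{exmp}[Failure of self-improvement for index $-1$]
\label{ex:index}
Let $A=R+L$ and $\sE(x)=\frac12\langle x,Ax\rangle$. For $\tau\in[0,1]$ we have $\|(R+\tau L)x\|_\sY\ge\frac32\|x\|_\sX$. By the homotopy invariance of the index, $A$ is an injective Fredholm operator with index $-1$, and clearly $\theta_*=1/2$. If $\Lambda$ is the identity, then $\|\cdot\|_{\sH^*}$ is the $\ell^2$ norm.

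Suppose that the conclusion of Theorem \ref{thm:auto} \eqref{it:hilbert} held. By homogeneity and density, we would have $|(x,Ax)_{\ell^2}|\le C\|Ax\|_{\ell^2}^2$ for all $x\in\ell^2$. The self-adjoint operator $R+L$ on $\ell^2$ has spectrum $[-2,2]$. Testing with approximate eigenvectors gives $|\mu|\le C\mu^2$ for all $\mu\in[-2,2]$, which is false for small $\mu\ne0$.
\end{exmp}

\end{document}
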